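# A short proof of the classification of pretty good state transfer in Grover walks on hypercubes and other abelian Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhakta and Bhattacharjya characterized pretty good state transfer in Grover walks on abelian Cayley graphs. They proved that it occurs on the hypercube $Q_d$ exactly when $d$ is odd, $d\equiv2\pmod4$, or $d\equiv8\pmod{16}$. We give a short, self-contained proof. Its arithmetic core is the expansion of two products, and it needs no prime ideals or valuations of number fields. The same lemma also replaces the ideal theory in their results on prisms, blow-ups and unitary Cayley graphs.

## 1. Introduction

Let $G$ be a finite simple graph without isolated vertices. Let $R$ be the permutation matrix that reverses arcs. Let $N$ be the vertex–arc matrix whose $(x,a)$ entry is $(\deg x)^{-1/2}$ if the arc $a$ ends at $x$, and $0$ otherwise. Then $R^2=I$ and $NN^*=I$. The *Grover walk* and its *discriminant* are
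$$U=R(2N^*N-I),\qquad P=NRN^*.$$
The matrix $P$ is the normalized adjacency matrix. It is real symmetric, has its eigenvalues in $[-1,1]$, and fixes the vector $(\sqrt{\deg x})_x$.

There is *pretty good state transfer* (PGST) from a vertex $u$ to a vertex $v\ne u$ if, for some $\gamma$ with $|\gamma|=1$,
$$U^tN^*e_u\to\gamma N^*e_v$$
along some sequence of positive integers $t$. Repetitions in the sequence are allowed.

Call a finite family of pairs $(\theta_k,\sigma_k)\in\mathbb R\times\{\pm1\}$ *consistent* if, for all integers $\ell_k$,
$$\sum_k\ell_k\theta_k\in2\pi\mathbb Z\quad\Longrightarrow\quad\prod_k\sigma_k^{\ell_k}=1.$$
In a consistent family, equal angles have equal signs.

We prove the following main results of Bhakta and Bhattacharjya [1].

**Theorem A (criterion).** Let $u\neq v$ be vertices of $G$.

1. Write $P=\sum_k(\cos\theta_k)E_k$, where the $E_k$ are mutually orthogonal Hermitian projections with sum $I$. The $\theta_k$ need not be distinct. There is PGST from $u$ to $v$ if and only if $E_ke_v=\sigma_kE_ke_u$ for all $k$, with signs $\sigma_k$ such that the pairs $(\theta_k,\sigma_k)$ with $E_ke_u\ne0$ are consistent.
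2. Let $G=\operatorname{Cay}(\Gamma,S)$, where $\Gamma$ is a finite abelian group. For each character $\chi$ put $\theta_\chi=\arccos\big(|S|^{-1}\sum_{s\in S}\chi(s)\big)$. There is PGST from $u$ to $v$ if and only if $w=v-u$ has order $2$ and the pairs $(\theta_\chi,\chi(w))$ are consistent.

**Theorem B (hypercubes).** The hypercube $Q_d$ has PGST if and only if
$$4\nmid d\qquad\text{or}\qquad d\equiv8\pmod{16}.\tag{1}$$
Transfer then occurs exactly between antipodal vertices. More generally, if $d=|S|$ satisfies (1) and $w=\sum_{s\in S}s\ne0$, then $\operatorname{Cay}(\mathbb F_2^r,S)$ has PGST from every vertex $u$ to $u+w$.

### Previous work

Chan and Zhan [3] gave a general spectral criterion for PGST and proved PGST on $Q_d$ for prime $d$. Zhan [7] obtained PGST on every hypercube, but with weighted coins.

To my knowledge, the only previous proof of Theorem B is that of [1]. It reaches a parity condition through lemmas on limiting permutation matrices and Kronecker's theorem, and it locates the target vertex using automorphisms. It then checks the parity condition in three cases:

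- for odd $d$, by a calculation with real parts modulo $4$;
- for $d\equiv2\pmod4$, by a second such calculation after squaring;
- for $d\equiv8\pmod{16}$, by valuations at a prime ideal above $2$ in a number field.

### What is new

The theorems are those of [1]. The contribution is a simpler proof, centred on Lemma 2.

- One congruence, $\sum y_k^2\equiv(\sum y_k)^2$, handles all $d$ with $4\nmid d$ at once.
- Expanding $\prod(z_k+z_k^{-1})$ and counting denominators handles $d\equiv8\pmod{16}$. This argument replaces every use of ideal factorization, prime-ideal valuations and ramification in [1].
- Both forms of the criterion come from one computation, with no lemmas on automorphisms or permutation matrices.

Sections 2–4 contain the whole proof of Theorems A and B, including the required case of Kronecker's theorem. The only number theory assumed there is the basic closure properties of algebraic integers and the fact that a rational algebraic integer is an integer. Section 5, which is not needed for Theorems A and B, treats the other families of [1].

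## 2. The criterion

The following case of Kronecker's theorem has a short proof by Bohr's classical mean-value method (see [5, Chapter XXIII]).

**Lemma 1.** The pairs $(\theta_k,\sigma_k)$, $1\le k\le n$, are consistent if and only if $\cos t\theta_k\to\sigma_k$ for all $k$ along some common sequence of positive integers $t$.

*Proof.* Along such a sequence $e^{it\theta_k}\to\sigma_k$, which gives consistency.

Conversely, put $g(t)=\prod_k\frac12(1+\sigma_k\cos t\theta_k)$. Each factor lies in $[0,1]$, so it suffices to show that $\sup_{t\ge1}g(t)=1$. By the binomial theorem,
$$g(t)^M=\prod_k\ \sum_{|\ell_k|\le M}4^{-M}\binom{2M}{M+\ell_k}\sigma_k^{\ell_k}e^{it\ell_k\theta_k}.$$
Multiply out, average over $1\le t\le T$, and let $T\to\infty$. Only the terms with $\sum\ell_k\theta_k\in2\pi\mathbb Z$ survive, and these are positive by consistency. The term with all $\ell_k=0$ gives $\sup g^M\ge(2M+1)^{-n}$. Take $M$th roots and let $M\to\infty$. ∎

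**Proof of Theorem A.** We have $UN^*=RN^*$ and $U^{-1}N^*=2N^*P-RN^*$. Hence $W_t=NU^tN^*$ satisfies $W_0=I$, $W_1=P$ and $W_{t+1}+W_{t-1}=2W_tP$. This gives the identity of Kubota and Segawa [6]:
$$W_t=\sum_k\cos(t\theta_k)E_k.$$

The convergence $U^tN^*e_u\to\gamma N^*e_v$ is equivalent to $W_te_u\to\gamma e_v$. For one direction, apply $N$. For the other, use
$$\|U^tN^*e_u-\gamma N^*e_v\|^2=2-2\operatorname{Re}\langle W_te_u,\gamma e_v\rangle.$$
The symmetric matrix $W_t$ fixes the positive vector $(\sqrt{\deg x})_x$. Taking the inner product with this vector forces $\gamma=1$. Thus PGST means that, along some sequence,
$$\cos(t\theta_k)E_ke_u\to E_ke_v\quad\text{for all }k.$$

This requires $E_ke_v=\sigma_kE_ke_u$ with $\sigma_k\in[-1,1]$. Since $\sum\|E_ke_u\|^2=\sum\|E_ke_v\|^2$, we have $\sigma_k=\pm1$ whenever $E_ke_u\ne0$. Lemma 1 now gives part 1.

For part 2, let $E_\chi$ be the projection onto the line spanned by $\chi$, which is an eigenvector with eigenvalue $\cos\theta_\chi$. Then $E_\chi e_v=\overline{\chi(w)}E_\chi e_u$. All the numbers $\chi(w)$ are signs exactly when $2w=0$, so part 1 applies. ∎

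## 3. Two expansions

For a prime $p$, let $\mathcal O_p\subset\mathbb C$ consist of the algebraic integers divided by ordinary integers prime to $p$. By clearing denominators, the basic facts about algebraic integers take the following form.

- The set $\mathcal O_p$ is a ring, and it contains the roots of every monic polynomial with coefficients in $\mathcal O_p$.
- A rational number lies in $\mathcal O_p$ exactly when $p$ does not divide its denominator.

Numerators and denominators always refer to lowest terms.

**Lemma 2.** Let $z_1,\dots,z_n$ be complex numbers with $z_1\cdots z_n=1$, and suppose that each $x_k=z_k+z_k^{-1}$ is rational.

**(a)** Suppose that $x_k=2+cj_k$, where the $j_k$ are integers and $c\ne0$ is a rational number with even numerator. Then $\sum j_k$ is even.

**(b)** Let $p$ be a prime, and let $p^{h_k}$ be the exact power of $p$ in the denominator of $x_k$. Then $h_1,\dots,h_n$ can be split into two groups with equal sums.

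*Proof of (a).* Work in $\mathcal O_2$, with congruences modulo $\sqrt2\,\mathcal O_2$. We have $\sqrt c\equiv0$, and $z_k\in\mathcal O_2$ because it is a root of $X^2-x_kX+1$.

Write $z_k=1+\sqrt c\,y_k$. The identity $(z_k-1)^2=(x_k-2)z_k$ says that $y_k^2=j_kz_k$. Hence $y_k\in\mathcal O_2$, so $z_k\equiv1$ and $y_k^2\equiv j_k$.

Expand $\prod(1+\sqrt c\,y_k)=1$, cancel the $1$, and divide by $\sqrt c$. This gives $\sum y_k\equiv0$. Therefore
$$\sum j_k\equiv\sum y_k^2\equiv\Big(\sum y_k\Big)^2\equiv0.$$
Thus $(\sum j_k)^2/2\in\mathcal O_2$, and $\sum j_k$ is even. ∎

*Proof of (b).* The numbers $p^{h_k}z_k^{\pm1}$ lie in $\mathcal O_p$, being the roots of $X^2-p^{h_k}x_kX+p^{2h_k}$. For a set $A$ of indices write $z_A=\prod_{k\in A}z_k$ and $h_A=\sum_{k\in A}h_k$. Let $H=\{k:h_k>0\}$. Since $z_H=\prod_{k\notin H}z_k^{-1}$, we have $z_H^{\pm1}\in\mathcal O_p$. Now expand:
$$\prod_{k\in H}x_k=\sum_{H=A\sqcup B}\frac{z_A}{z_B},\qquad\text{where}\quad\frac{z_A}{z_B}=z_A^2\,z_H^{-1}=z_B^{-2}\,z_H.$$
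The last two expressions show that $p^{2\min(h_A,h_B)}z_A/z_B\in\mathcal O_p$.

If $h_A\ne h_B$ for every split, then always $2\min(h_A,h_B)\le h_H-1$. Hence $p^{h_H-1}\prod_{k\in H}x_k\in\mathcal O_p$. But this rational number has $p$ in its denominator, a contradiction. ∎

We also use the polynomials $C_m$ defined by $C_m(z+z^{-1})=z^m+z^{-m}$. For $m\ge1$, the recurrence $C_{m+1}=XC_m-C_{m-1}$ shows that $C_m$ is a monic integer polynomial of degree $m$. Consequently, for rational $x$,
$$\text{if $x$ has denominator $q$, then $C_m(x)$ has denominator $q^m$.}\tag{2}$$

## 4. Proof of Theorem B

Put $\theta_j=\arccos(1-2j/d)$ for $0\le j\le d$. Suppose a character $\chi$ of $\mathbb F_2^r$ equals $-1$ on exactly $j$ elements of $S$. Then $\theta_\chi=\theta_j$ and $\chi(\sum_{s\in S}s)=(-1)^j$.

**Sufficiency.** By Theorem A, it suffices to show that (1) makes the pairs $(\theta_j,(-1)^j)$ consistent. Write an integer relation among the angles, with repetitions, as $z_1\cdots z_n=1$, where $z_k=e^{\pm i\theta_{j_k}}$. Then
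$$x_k=z_k+z_k^{-1}=2-\frac{4j_k}{d},$$
and we must show that $\sum j_k$ is even.

If $4\nmid d$, this is Lemma 2(a) with $c=-4/d$.

If $d\equiv8\pmod{16}$, apply Lemma 2(b) with $p=2$. Here $h_k=1$ for odd $j_k$ and $h_k=0$ for even $j_k$. So the number of odd $j_k$ is even.

**Necessity.** Suppose $Q_d$ has PGST from $u$ to $u+w$. The $d$ coordinate characters share the angle $\theta_1$, so they agree at $w$. Since $w\ne0$, this gives $w=(1,\dots,1)$. Hence the pairs $(\theta_j,(-1)^j)$, $0\le j\le d$, are consistent. If (1) fails, one of the following two obstructions, both from [1], contradicts this.

If $d\equiv4\pmod8$, then $j=3d/4$ is odd and $3\theta_j=2\pi$.

Otherwise $d=2^{m+2}e$ with $m\ge2$ and $e$ odd. Then $j=3d/8$ is even and $2\cos\theta_j=1/2$. By (2), the number $2\cos m\theta_j=C_m(1/2)$ has denominator $2^m$. Therefore
$$k=\tfrac d4\,(2-2\cos m\theta_j)$$
is an odd integer in $[0,d]$, and $\cos\theta_k=\cos m\theta_j$. So $m\theta_j\pm\theta_k\in2\pi\mathbb Z$ for one choice of sign, although $mj\pm k$ is odd. ∎

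## 5. The other families

Lemma 2(b) also suffices for the remaining families in [1]. Let $\mu$ and $\varphi$ be the Möbius and Euler functions. The blow-up $G[\overline K_2]$ replaces each vertex $u$ by two nonadjacent copies $(u,0),(u,1)$, and each edge by all four edges between the corresponding copies.

**Theorem C** ([1]).

1. For $m\ge2$, the prism $K_m\square K_2$ has PGST if and only if $m\ne4$.
2. If every eigenvalue of $P(G)$ is the reciprocal of a nonzero integer, then $G[\overline K_2]$ has PGST from $(u,0)$ to $(u,1)$ for every $u$.
3. The graph $\operatorname{Cay}(\mathbb Z_n,\mathbb Z_n^\times)$ has PGST if and only if, for some odd squarefree $m$, either $n=4m$, or $n=2m$ and all divisors $e,e'$ of $m$ with $\varphi(e)=\varphi(e')$ satisfy $\mu(e)=\mu(e')$.

### 5.1 Prisms

View the prism as a Cayley graph of $\mathbb Z_m\times\mathbb Z_2$. Characters with $\chi(0,1)=1$ have $2\cos\theta_\chi\in\{2,0\}$. Those with $\chi(0,1)=-1$ have $2\cos\theta_\chi=2-4/m$ if they are trivial on $\mathbb Z_m$, and $2\cos\theta_\chi=-4/m$ otherwise.

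If $m\nmid4$, apply Lemma 2(b) with a prime dividing the denominator of $4/m$. Characters of the first kind have $h=0$, and those of the second kind share one positive value of $h$. Every relation therefore contains an even number of angles of the second kind. Theorem A gives PGST with $w=(0,1)$.

For $m=2$ the graph is $Q_2$. For $m=4$, three characters satisfy $3\theta_\chi=2\pi$, so consistency forces $\chi(w)=1$ for each of them. They generate the character group, so $w=0$ and there is no PGST. This proves part 1. ∎

### 5.2 The angles $\alpha_a=\arccos(1/a)$

We follow the reduction to Pell's equation in [1], but prove the two results quoted there in the cases needed. Lemma 3 is a case of Carmichael's theorem [2], proved by the classical cyclotomic argument. The norm step in Proposition 4 replaces the splitting theorem of Conway, Radin and Sadun [4].

**Lemma 3.** Let $a_1\ge2$ be an integer, put $\eta=a_1+\sqrt{a_1^2-1}$, and define the integers $a_r=(\eta^r+\eta^{-r})/2$. For $r\ge2$, some odd prime divides $a_r$ but none of $a_1,\dots,a_{r-1}$.

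*Proof.* An odd prime $q$ divides $a_s$ exactly when $\eta^{2s}\equiv-1\pmod q$ in $\mathbb Z[\eta]$. Such $s$, if there are any, are the odd multiples of half the order of $\eta^2$ modulo $q$. So if $q$ divides $a_r$ and an earlier term, it divides $a_{r/p}$ for some odd prime $p\mid r$. If $r$ is a power of $2$, any prime factor of the odd number $a_r=2a_{r/2}^2-1$ therefore works.

Otherwise let $p$ range over the odd prime factors of $r$. Let $\Psi\in\mathbb Z[X]$ be the monic minimal polynomial of $2\cos(\pi/2r)$. It has degree $\varphi(2r)\ge\sum_p(p-1)$, and its roots lie in $(-2,2)$. Hence
$$F:=\Psi(2a_1)>2^{\varphi(2r)}\ge\prod_p p.$$
We have $C_r=C_p\circ C_{r/p}$ and $C_p(X)\equiv\pm pX\pmod{X^3}$. Thus $C_r/C_{r/p}$ is an integer polynomial. It vanishes at $2\cos(\pi/2r)$, so $\Psi$ divides it. Evaluating at $2a_1$ gives
$$F\ \Big|\ \frac{a_r}{a_{r/p}},\qquad\frac{a_r}{a_{r/p}}\equiv\pm p\pmod{4a_{r/p}^2}.$$
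So $F$ is odd. Moreover, a prime dividing both $F$ and $a_{r/p}$ equals $p$ and divides $F$ only once. Since $F>\prod_p p$, some prime factor of $F$ divides no $a_{r/p}$. ∎

**Proposition 4** ([1]). The numbers $\pi,\alpha_3,\alpha_4,\dots$ are linearly independent over $\mathbb Q$.

*Proof.* Put $z_a=e^{i\alpha_a}=(1+\sqrt{1-a^2})/a$. A dependence gives $\prod_{a\in\mathcal A}z_a^{c_a}=1$, where $\mathcal A\subset\{3,4,\dots\}$ is finite and nonempty, and the $c_a$ are nonzero integers.

Let $K=\mathbb Q(\sqrt{-D})$, with $D$ squarefree, be the field generated by one of these $z_a$. Let $L$ be the field generated by all of them. The norm from $L$ to $K$ sends $z_a$ to $z_a^{[L:K]}$ if $z_a\in K$. Otherwise it sends $z_a$ to $1$, since the minimal polynomial of $z_a$ over $K$ is then $X^2-(2/a)X+1$. Taking norms, we may assume that every $z_a$ lies in $K$.

Each $a\in\mathcal A$ now satisfies $a^2-Dy^2=1$ for some positive integer $y$. The positive solutions $a+y\sqrt D$ of Pell's equation are the powers of the least one. So $\mathcal A$ lies in a sequence $(a_r)$ as in Lemma 3.

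Let $a_r=\max\mathcal A$. Some prime divides the denominator of $2/a_r$ and that of no other $2/a$ with $a\in\mathcal A$. For $r\ge2$ this is Lemma 3. For $r=1$ it holds because $\mathcal A=\{a_1\}$ and $a_1\ge3$. Apply Lemma 2(b) with this prime to the numbers $z_a^{c_a}$. By (2), exactly one of the exponents $h$ is nonzero, so no equal split exists. This is a contradiction. ∎

Write $T_t(\cos\theta)=\cos t\theta$. Fix integers $b\ge1$ and $M\ge3$, and signs $\kappa_3,\dots,\kappa_M$. By Proposition 4, the pairs $(\pi/b,-1)$ and $(\alpha_a,\kappa_a)$, $3\le a\le M$, are consistent. Lemma 1 therefore gives a sequence of odd multiples $t$ of $b$ along which $T_t(1/a)\to\kappa_a$.

Now use $T_t(-x)=(-1)^tT_t(x)$, $\alpha_1=0$ and $\alpha_2=\pi/3$. The choices $b=6$ and $b=3$ give, respectively:

- **(E)** Along some sequence, $T_t(0)=-1$ and $T_t(\pm1/a)\to1$ for $1\le a\le M$.
- **(O)** For any signs $\kappa_a$ with $\kappa_1=1$ and $\kappa_2=-1$, there is a sequence along which $T_t(\pm1/a)\to\pm\kappa_a$ for $1\le a\le M$.

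By Lemma 1, the corresponding families of angles and signs are consistent.

### 5.3 Blow-ups

The discriminant of $G[\overline K_2]$ is $P\otimes\frac12J$, where $J$ is the $2\times2$ all-ones matrix. Apply Theorem A(1) to $(u,0)$ and $(u,1)$. The projections $E_k\otimes\frac12J$ have eigenvalues of the form $\pm1/a$ and sign $+1$. The remaining projection $I\otimes(I-\frac12J)$ has eigenvalue $0$ and sign $-1$. So (E) proves part 2. ∎

### 5.4 Unitary Cayley graphs

By Theorem A(2), we may assume that $n$ is even and $w=n/2$. On $\mathbb Z_n^\times$, a character of order $k\mid n$ takes each primitive $k$th root of unity equally often. Its eigenvalue and sign are therefore
$$\cos\theta_\chi=\frac{\mu(k)}{\varphi(k)},\qquad\chi(w)=(-1)^{n/k}.$$
If $n/2$ is not squarefree, the orders $n$ and $n/2$ give eigenvalue $0$ with opposite signs. So PGST requires $n=4m$ or $n=2m$, with $m$ odd and squarefree.

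Let $n=4m$. The characters of sign $-1$ have eigenvalue $0$, and the others have eigenvalues of the form $\pm1/a$. Thus (E) gives PGST.

Let $n=2m$. For $e\mid m$, order $e$ gives eigenvalue $\mu(e)/\varphi(e)$ with sign $+1$, and order $2e$ gives $-\mu(e)/\varphi(e)$ with sign $-1$. If $\varphi(e)=\varphi(e')$ and $\mu(e)\ne\mu(e')$, the orders $e$ and $2e'$ give equal eigenvalues with opposite signs, so there is no PGST.

Otherwise the assignment $\kappa_{\varphi(e)}=\mu(e)$ is well defined. It is compatible with $\kappa_1=1$ and $\kappa_2=-1$, since the only odd $e$ with $\varphi(e)\le2$ are $1$ and $3$. Thus (O) gives PGST. This proves part 3. ∎

## References

1. K. Bhakta and B. Bhattacharjya, *Pretty good state transfer in Grover walks on abelian Cayley graphs*, arXiv:2508.09711.
2. R. D. Carmichael, *On the numerical factors of the arithmetic forms $\alpha^n\pm\beta^n$*, Ann. of Math. 15 (1913), 30–70.
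3. A. Chan and H. Zhan, *Pretty good state transfer in discrete-time quantum walks*, J. Phys. A 56 (2023), 165305.
4. J. H. Conway, C. Radin and L. Sadun, *On angles whose squared trigonometric functions are rational*, Discrete Comput. Geom. 22 (1999), 321–332.
5. G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press.
6. S. Kubota and E. Segawa, *Perfect state transfer in Grover walks between states associated to vertices of a graph*, Linear Algebra Appl. 646 (2022), 238–251.
7. H. Zhan, *Simple quantum coins enable pretty good state transfer on every hypercube*, Philos. Trans. R. Soc. A 383 (2025), 20240418.
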